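\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nobreak\noindent}

\title[Uniform bounds out of equilibrium]{Uniform bounds for the Nernst-Planck-Navier-Stokes system out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two dimensional Nernst-Planck-Navier-Stokes system with any number of ionic species, arbitrary valences and diffusivities, and selective boundary conditions out of equilibrium. Suppose that the species which cross the boundary do so through a common, possibly patterned, window. We prove that, for arbitrary voltages and boundary concentrations, all solutions are bounded uniformly in time and approach a finite dimensional global attractor. For boundary data near equilibrium the attractor is a single steady state, which attracts exponentially. Without a common window we obtain subexponential growth of the energy, and stability for large data under weak forcing.
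\end{abstract}
\keywords{electroconvection, Nernst-Planck, Navier-Stokes, selective boundary conditions, global attractor, entropy}
\maketitle

\section{Introduction}

Let $\Om\subset\mathbb R^2$ be a bounded connected domain with smooth boundary and outer normal $n$, filled with a viscous fluid that carries $N$ species of ions. The concentrations $c_i\ge0$, the electric potential $\Phi$ and the velocity $u$ obey the Nernst-Planck-Navier-Stokes (NPNS) system
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\dv F_i,\qquad F_i=\na c_i+z_ic_i\na\Phi,\label{np}\\
&-\eps\Delta\Phi=\rho=\sum_{i=1}^Nz_ic_i,\label{poi}\\
&\pa_tu+u\cdot\na u-\nu\Delta u+\na p=-K\rho\na\Phi,\qquad \dv u=0.\label{nse}
\end{align}
The constants $D_i,\eps,\nu,K$ are positive. The valences $z_i$ are arbitrary nonzero real numbers; an uncharged species would be a passive scalar. The selective boundary conditions are
\begin{equation}\label{bc}
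u=0,\ \ \Phi=W\ \text{ on }\pa\Om,\qquad c_i=\gamma_i\ \text{ on }S_i,\qquad F_i\cdot n=0\ \text{ on }\pa\Om\setminus S_i .
\end{equation}
Here $W\in C^3(\pa\Om)$, the functions $\gamma_i$ are positive and Lipschitz on $\overline\Om$, and the \emph{windows} $S_i$ are arbitrary relatively open subsets of $\pa\Om$. The set $I=\{i:S_i\ne\emptyset\}$ of \emph{permeating} species is assumed to be nonempty. The other species are \emph{blocked}, and their masses $b_i=\int_\Om c_i\,dx>0$ are conserved.

The system is driven by the boundary values of the electrochemical potentials $\log c_i+z_i\Phi$. We write these values as
\begin{equation}\label{data}
\log\gamma_i+z_iW=m_i+h_i\quad\text{on }S_i,\qquad h=\max_{i\in I}\|h_i\|_{W^{1,\infty}(\Om)},
\end{equation}
with constants $m_i$ and Lipschitz functions $h_i$ on $\overline\Om$. This is always possible. When one can take $h=0$ the data are in \emph{equilibrium}, and there is a steady Boltzmann state with $u=0$ and $F_i=0$. In general the boundary forces ionic currents and fluid motion.

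We say that the boundary conditions have a \emph{common window} if \eqref{data} can be arranged so that
\begin{equation}\label{C}
S=\bigcap_{i\in I}S_i\ne\emptyset,\qquad\text{and}\qquad h_i=0\ \text{ on }S_k\setminus S\ \text{ for all }i,k\in I.\tag{C}
\end{equation}
This is not a smallness condition. It holds for \emph{all} $W$ and $\gamma_i$ whenever the permeating species have the same window. In particular it holds for Dirichlet conditions on the whole boundary, and whenever only one species permeates, whatever the pattern. These cases include the cation selective membranes used in models of electroconvective instability \cite{rz}, and the patterned membranes for which chaotic flows were computed in \cite{dwm}. Condition \eqref{C} also holds when one boundary component is a reservoir for all permeating species and the rest of the boundary is a membrane on which $W$ and the $\gamma_i$ are constant.

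Constantin and Ignatova \cite{ci} proved global existence in two dimensions for any number of species and constant $\gamma_i$. For blocking conditions, and for the equilibrium data which they call uniform selective, they obtained bounds uniform in time and convergence to a Boltzmann state. Abdo \cite{abdo} has shown that for equilibrium data the convergence is exponential. For the remaining, general selective, conditions the energy estimate of \cite{ci} grows exponentially in time.

Bounds uniform in time far from equilibrium were obtained by Constantin, Ignatova and Lee \cite{cil1,cil2} for Dirichlet conditions on the whole boundary. They treat two species, and in \cite{cil1} also monovalent species with equal diffusivities. For two species Lee \cite{lee1} constructed a finite dimensional attractor, and steady states with weak currents are shown to be stable in \cite{cil2,lee2}. These results hold in three dimensions for Stokes flow. They rest on a sign in the $L^2$ balance of the concentrations, which is lost for general valences and diffusivities and at blocking walls. For a related three species model without fluid, J\"ungel and Nguyen \cite{jn} prove uniform bounds under a time integrability hypothesis, and also prove convergence to steady states.

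In this paper we remove the restrictions on the species in two dimensions, and we allow blocked species and patterned boundaries. The main result is Theorem \ref{main}. It states that under \eqref{C}, with no condition on the size of any parameter or datum, every solution enters a fixed bounded set and stays there, and that there is a global attractor of finite fractal dimension. Theorem \ref{stab} extends the unconditional stability of \cite{ci} to nonequilibrium data satisfying \eqref{C} with small $h$. Without \eqref{C} we do not prove uniform bounds for large $h$. In that generality we show that the energy grows at most like $e^{C\sqrt t}$ (Theorem \ref{glob}), and that stability holds when $h$ is small in terms of the initial energy.

The proof has three ingredients. First, we correct the free energy only where the concentrations are bounded, by means of a logarithmic cutoff. Fischer \cite{fis} used such cutoffs in relative entropies for reaction-diffusion systems. Second, we control the resulting error by testing the Poisson equation with a truncated charge density. The boundary term produced by the charged layers at the walls is then cancelled, with the exact constant, by the bulk term. Third, we show that the dissipation alone bounds the potential, and hence the energy.

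Section \ref{s2} contains the corrected energy inequality. Section \ref{s3} treats arbitrary windows, Section \ref{s4} the uniform bounds and the attractor, and Section \ref{s5} stability. Boltzmann states and local existence are discussed in Appendices A and B.

\section{Dissipative structure}\label{s2}

We write $\Phi=\Phi_W+\Phi_0$, where $\Phi_W$ is the harmonic extension of $W$. For $i\in I$ we may take $\gamma_i=e^{m_i+h_i-z_i\Phi_W}$ in all of $\overline\Om$. For $i\notin I$ we set $\gamma_i=m_i=h_i=0$. The $L^p(\Om)$ norm is denoted by $\|\cdot\|_p$. Constants $C,\kappa>0$ depend on $\Om$, the $S_i$, the coefficients, the masses $b_i$, and upper bounds for $\|W\|_{C^3}$, $|m_i|$ and $h$. They do not otherwise depend on the solution. Additional dependence is shown by a subscript.

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the compactly supported smooth divergence-free fields. Let $V_i$ be the space of $H^1$ functions vanishing on $S_i$, and put
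\[
\HH=H\times L^2(\Om)^N,\qquad \VV=V\times V_1\times\dots\times V_N.
\]
The phase space is the closed set
\[
X=\Big\{U=(u,c)\in\HH:\ c_i\ge0\text{ for all }i,\ \int_\Om c_i\,dx=b_i\text{ for }i\notin I\Big\}.
\]
A \emph{solution} on $[0,T]$ is a function $U\in C([0,T];X)$ with $U-(0,\gamma)\in L^2(0,T;\VV)\cap H^1(0,T;\VV')$ which satisfies \eqref{nse} weakly and
\begin{equation}\label{weak}
\langle\pa_tc_i,\varphi\rangle=\int_\Om(c_iu-D_iF_i)\cdot\na\varphi\,dx\qquad\text{for all }\varphi\in V_i .
\end{equation}
We use this class because $H^2$ regularity cannot be expected at the endpoints of the windows. Local existence and uniqueness are proved in Appendix B.

The energy and the dissipation are
\begin{gather*}
\E=\sum_{i=1}^N\int_\Om(c_i\log c_i-c_i+1)\,dx+\frac\eps2\|\na\Phi_0\|_2^2+\frac1{2K}\|u\|_2^2,\\
\D=\sum_{i=1}^ND_i\|G_i\|_2^2,\qquad \D_1=\D+\frac\nu K\|\na u\|_2^2,\qquad G_i=2\na\sqrt{c_i}+z_i\sqrt{c_i}\,\na\Phi .
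\end{gather*}
Note that
\begin{equation}\label{FG}
F_i=\sqrt{c_i}\,G_i,\qquad \na\big(\sqrt{c_i}\,e^{z_i\Phi/2}\big)=\tfrac12e^{z_i\Phi/2}G_i .
\end{equation}

Fix $L_0=1+\sum_i\|\gamma_i\|_\infty$ and a smooth function $\chi_0:\mathbb R\to[0,1]$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $0<\eta\le1$ let
\[
\chi(s)=\chi_0\big(\eta\log(s/L_0)\big),\qquad L=L_0e^{1/\eta}.
\]
Then $\chi=1$ on $[0,L_0]$, $\chi=0$ on $[L,\infty)$, and $s|\chi'|+s^2|\chi''|\le C\eta$ with an absolute constant. We define
\[
\Theta(x,c)=\sum_{i\in I}h_i(x)\,c_i\,\chi(s_i),\qquad s_i=\sum_{k\in A_i}c_k .
\]
There are two choices for the index sets. \emph{Individual cutoffs}, $A_i=\{i\}$, are always allowed. The \emph{collective cutoff}, $A_i=I$, is allowed when \eqref{C} holds. Write $\pa_k=\pa/\pa c_k$. With either choice, if $c$ satisfies the Dirichlet conditions in \eqref{bc}, then
\begin{equation}\label{trace}
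\pa_k\Theta(x,c(x))=h_k(x)\quad\text{on }S_k .
\end{equation}
For individual cutoffs this holds because $c_k\le L_0$ on $S_k$. For the collective cutoff it holds on $S$ because $s_i\le L_0$ there, and on $S_k\setminus S$ because all the $h_i$ vanish there.

The corrected energy is
\[
\F=\E+\int_\Om\Big(\rho\,\Phi_W-\sum_im_ic_i-\Theta(x,c)\Big)dx .
\]
The added terms are bounded by $C\sum_i\|c_i\|_1$, so
\begin{equation}\label{equiv}
\tfrac12\E-C\le\F\le2\E+C .
\end{equation}

To differentiate $\F$ we regularize the logarithm. For $\alpha>0$ consider the density
\[
e_\alpha(x,c)=\sum_k\big[(c_k+\alpha)\log(c_k+\alpha)-c_k+1+(z_k\Phi_W-m_k)c_k\big]-\sum_{k\in I}c_k\log\Big(1+\frac\alpha{\gamma_k}\Big)-\Theta(x,c).
\]
The functions $\pa_ke_\alpha$ are Lipschitz in $(x,c)$. By \eqref{data} and \eqref{trace}, $\pa_ke_\alpha(x,c(x,t))$ vanishes on $S_k$, so it belongs to $L^2(0,T;V_k)$. The chain rule, justified by averaging in time, gives
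\[
\frac d{dt}\Big[\int_\Om e_\alpha\,dx+\frac\eps2\|\na\Phi_0\|_2^2\Big]=\sum_k\langle\pa_tc_k,\ \pa_ke_\alpha+z_k\Phi_0\rangle .
\]
We evaluate the right hand side by \eqref{weak}. Since $u\in V$, we have $\int_\Om c_ku\cdot\na\log(c_k+\alpha)\,dx=0$, and
\[
-\sum_k\int_\Om c_ku\cdot\na[\pa_k\Theta(x,c)]\,dx=\sum_k\int_\Om\pa_k\Theta\;u\cdot\na c_k\,dx=-\int_\Om u\cdot(\na_x\Theta)(x,c)\,dx .
\]
The term $\int_\Om\rho\,u\cdot\na\Phi\,dx$ cancels against the energy balance of \eqref{nse}, divided by $K$. Moreover
\[
F_k\cdot\na\big(\log(c_k+\alpha)+z_k\Phi\big)=\frac{|\na c_k|^2}{c_k+\alpha}+z_k\Big(1+\frac{c_k}{c_k+\alpha}\Big)\na c_k\cdot\na\Phi+z_k^2c_k|\na\Phi|^2 .
\]
We integrate in time and let $\alpha\to0$. The first term on the right increases, and all other terms in the balance converge by dominated convergence. Hence $\sqrt{c_k}\in L^2(0,T;H^1)$, the function $\F$ is absolutely continuous, and
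\begin{equation}\label{ident}
\frac{d\F}{dt}+\D_1=\sum_kD_k\int_\Om F_k\cdot\na[\pa_k\Theta(x,c)]\,dx-\int_\Om u\cdot(\na_x\Theta)(x,c)\,dx .
\end{equation}

The summand $\Theta_i=h_ic_i\chi(s_i)$ is supported in $\{s_i<L\}$ and depends only on the $c_k$ with $k\in A_i$. It satisfies
\[
|\pa_k\pa_l\Theta_i|\le\frac{Ch\eta}{s_i},\qquad|\na_x\pa_k\Theta_i|\le Ch,\qquad|\na_x\Theta_i|\le hL .
\]
For $k,l\in A_i$ we have $|F_k|\le\sqrt{s_i}\,|G_k|$ and $|\na c_l|\le\sqrt{s_i}\,|G_l|+|z_l|s_i|\na\Phi|$. We insert these bounds in \eqref{ident} and use the Schwarz and Poincar\'e inequalities. This proves the following.

\begin{thm}\label{diss}
Let $U$ be a solution and let $0<\eta\le1$. Use individual cutoffs or, if \eqref{C} holds, the collective cutoff. Then for almost every $t$
\begin{equation}\label{ineq}
\frac{d\F}{dt}+\D_1\le C_0h\eta\Big(\D+\sum_{i\in I}\int_{\{s_i<L\}}s_i|\na\Phi|^2dx\Big)+C_0hL\sqrt{\D_1},
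\end{equation}
with $C_0$ independent of $\eta$ and $h$.
\end{thm}

The integrals in \eqref{ineq} are estimated at a fixed time, without using the evolution. From now on, statements involving $\D$ refer to times at which $c_i$ and $\sqrt{c_i}$ are in $H^1$ and the Dirichlet conditions hold. Almost every time is of this kind, and at such times $\Phi\in W^{2,p}$ for all $p<\infty$. Let $\overline\Phi$ solve $-\eps\Delta\overline\Phi=|\rho|$ with zero boundary values, and let $a=-\pa_n\overline\Phi$. The maximum principle and the divergence theorem give
\begin{equation}\label{a}
|\Phi_0|\le\overline\Phi\ \text{ in }\Om,\qquad|\pa_n\Phi_0|\le a\ \text{ on }\pa\Om,\qquad\int_{\pa\Om}a\,dS=\frac1\eps\|\rho\|_1 .
\end{equation}

\begin{lemma}\label{trunc}
Let $A\subset\{1,\dots,N\}$, $q=\sum_{k\in A}z_kc_k$ and $\sigma=\sum_{k\in A}z_k^2c_k$. For $\ell>0$ let $T_\ell(q)=\max\{-\ell,\min\{q,\ell\}\}$. Then
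\begin{equation}\label{kato}
\frac12\int_{\{|q|<\ell\}}\sigma|\na\Phi|^2dx+\frac1\eps\int_\Om T_\ell(q)\rho\,dx+\int_{\pa\Om}T_\ell(q)\,\pa_n\Phi\,dS\le\frac12\sum_{k\in A}\|G_k\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\na q+\sigma\na\Phi=\sum_{k\in A}z_k\sqrt{c_k}\,G_k$. Therefore, pointwise,
\[
\na q\cdot\na\Phi\le\frac12\sum_{k\in A}|G_k|^2-\frac12\sigma|\na\Phi|^2 .
\]
Integrate over $\{|q|<\ell\}$. The left hand side becomes $\int_\Om\na T_\ell(q)\cdot\na\Phi\,dx$. By Green's formula and \eqref{poi}, this is the sum of the second and third terms in \eqref{kato}.
\end{proof}

\section{Global existence for general selective boundary conditions}\label{s3}

In this section the windows are arbitrary and we use individual cutoffs.

\step{Step 1: Growth of the energy.}
Lemma \ref{trunc} with $A=\{i\}$ and $\ell=|z_i|L$, together with \eqref{a}, gives
\[
\int_{\{c_i<L\}}c_i|\na\Phi|^2dx\le C\D+CL(1+\|\rho\|_1),
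\]
with $C$ independent of $L$. Fixing $\eta$ small in \eqref{ineq}, we obtain
\begin{equation}\label{gen}
\frac{d\F}{dt}+\frac12\D_1\le C(1+M),\qquad M=\sum_i\|c_i\|_1 .
\end{equation}
By \eqref{equiv} we can add a constant to $\F$ so that $f=\F+C\ge e$ is comparable to $1+\E$. Jensen's inequality gives $M\log(e+M)\le Cf$. Considering the cases $M\le\sqrt f$ and $M>\sqrt f$, we deduce that $1+M\le Cf/\log f$. Thus $\frac d{dt}(\log f)^2\le C$, and
\begin{equation}\label{subexp}
\E(t)\le C(1+\E(0))\,e^{C\sqrt t}.
\end{equation}

In Steps 2--4 we assume that $\E\le R$ on a time interval $J$ of length at most $1$ with left endpoint $t_0$. By \eqref{gen}, $\int_J\D_1\,dt\le C_R$. Steps 2 and 3 follow \cite[Section 3]{ci}.

\step{Step 2: Bounds on $\Phi$ in $L^\infty$ and on $c_i$ in $L^2(L^2)$.}
The Green function of $\Om$ is at most $\frac1{2\pi}\log\frac{d}{|x-y|}$, where $d$ is the diameter of $\Om$. Also
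\[
c_i(y)\log\frac d{|x-y|}\le c_i(y)\log c_i(y)-c_i(y)+\frac d{|x-y|}.
\]
Hence
\begin{equation}\label{phiR}
\|\Phi\|_\infty+\|\na\Phi\|_2\le C_R\qquad\text{whenever }\E\le R.
\end{equation}
By \eqref{FG}, the functions $y_i=\sqrt{c_i}\,e^{z_i\Phi/2}$ obey $\|y_i\|_2\le C_R$ and $\|\na y_i\|_2^2\le C_R\D$. The Ladyzhenskaya inequality $\|y\|_4^2\le C\|y\|_2\|y\|_{H^1}$ gives $\|c_i\|_2^2\le C_R(1+\D)$. Therefore
\[
Y=1+\sum_i\|c_i-\gamma_i\|_2^2\qquad\text{satisfies}\qquad\int_JY\,dt\le C_R .
\]

\step{Step 3: Bounds on $c_i$ in $L^\infty(L^2)$.}
Take $\varphi=c_i-\gamma_i$ in \eqref{weak}. The advective term equals $\int_\Om\gamma_iu\cdot\na\varphi\,dx$, so
\begin{equation}\label{l2}
\frac d{dt}\|c_i-\gamma_i\|_2^2+D_i\|\na(c_i-\gamma_i)\|_2^2\le C\big(1+\|u\|_2^2+\|c_i\|_4^2\|\na\Phi\|_4^2\big).
\end{equation}
We have $\|c_i\|_4^2\le C\sqrt Y\,\|c_i\|_{H^1}$ and $\|\na\Phi\|_4^2\le C\|\na\Phi\|_2\|\Phi\|_{H^2}\le C_R\sqrt Y$. Thus
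\[
\frac{dY}{dt}+\kappa\sum_i\|\na c_i\|_2^2\le C_RY^2 .
\]
By Step 2 and Gronwall's inequality, for $\tau\le t$ in $J$,
\begin{equation}\label{Y}
Y(t)+\sum_i\int_\tau^t\|\na c_i\|_2^2\,dt'\le C_RY(\tau).
\end{equation}
Averaging in $\tau$ gives $Y(t)\le C_R/(t-t_0)$.

\step{Step 4: Bounds on $c_i$ in $L^\infty(L^\infty)$ and on $u$ in $L^\infty(H^1)$.}
Let $J=[t_0,t_0+1]$. On the second half of $J$ we have $\|\na\Phi\|_4\le C_R$ by Step 3. Let $w=(c_i-L_0)_+\in V_i$ and $p\ge2$. We test \eqref{weak} with $w^{p-1}$, first replacing the power by a linear function at large values. The advective term vanishes, and $f=w^{p/2}$ satisfies
\[
\frac d{dt}\|f\|_2^2+2\kappa\|\na f\|_2^2\le Cp^2\int_\Om(f^2+1)|\na\Phi|^2dx\le\kappa\|\na f\|_2^2+C_R\,p^4(\|f\|_2^2+1).
\]
The standard Moser iteration, started from the $L^2$ bound of Step 3, gives $\|c_i\|_\infty\le C_R$ on $[t_0+\frac34,t_0+1]$. On that interval $\na\Phi$ and the force in \eqref{nse} are then bounded. The two dimensional enstrophy estimate and the uniform Gronwall lemma \cite[Chapter III]{temam} give $\|u(t_0+1)\|_{H^1}\le C_R$.

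By \eqref{subexp} and \eqref{Y}, the norm $\|U\|_\HH$ stays bounded on bounded time intervals. So the local solutions of Appendix B are global, and we have proved the following.

\begin{thm}\label{glob}
For arbitrary windows and boundary data, and for every $U(0)\in X$, the system \eqref{np}--\eqref{bc} has a unique global solution. These solutions define a continuous semigroup on $X$ and satisfy \eqref{subexp}. If $\E\le R$ on $[t-1,t]$, then
\begin{equation}\label{reg}
\|u(t)\|_{H^1}+\|\na\Phi(t)\|_\infty+\sum_i\|c_i(t)\|_\infty+\sum_i\int_{t-1/2}^t\|\na c_i\|_2^2\,dt'\le C_R .
\end{equation}
\end{thm}

\section{Uniform bounds for boundary conditions with a common window}\label{s4}

We now assume \eqref{C} and use the collective cutoff, so that $s_i=s=\sum_{k\in I}c_k$ for all $i\in I$. Let $Z=1+\max_i|z_i|$.

\step{Step 1: Cancellation of the boundary term.}
We apply Lemma \ref{trunc} with $A=I$ and $\ell\ge2ZL_0$. The difference $\rho-q$ is the charge density of the blocked species, so $\|\rho-q\|_1\le B=\sum_{i\notin I}|z_i|b_i$. Since $T_\ell(q)q\ge\ell|q|-\ell^2/4$,
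\[
\frac1\eps\int_\Om T_\ell(q)\rho\,dx\ge\frac\ell\eps\|\rho\|_1-\frac{2\ell B}\eps-\frac{\ell^2|\Om|}{4\eps}.
\]
On $S$ we have $|q|\le ZL_0\le\ell/2$. On the rest of the boundary we only use $|T_\ell(q)|\le\ell$. By \eqref{a} and the boundedness of $\pa_n\Phi_W$,
\[
\int_{\pa\Om}T_\ell(q)\,\pa_n\Phi\,dS\ge-\ell\int_{\pa\Om}a\,dS+\frac\ell2\int_Sa\,dS-C\ell=-\frac\ell\eps\|\rho\|_1+\frac\ell2\int_Sa\,dS-C\ell .
\]
When the two bounds are added, the terms containing $\|\rho\|_1$ cancel. We obtain
\begin{equation}\label{key}
\int_{\{|q|<\ell\}}\sigma|\na\Phi|^2dx+\ell\int_Sa\,dS\le\frac{\D}{\min_iD_i}+C\ell^2\qquad\text{for all }\ell\ge2ZL_0 .
\end{equation}

\step{Step 2: The energy input is bounded by a constant.}
Take $\ell=2ZL$ in \eqref{key}. We have $\{s<L\}\subset\{|q|<\ell\}$ and $s\le\sigma/\min_iz_i^2$. Therefore
\[
\int_{\{s<L\}}s|\na\Phi|^2dx\le C_1\D+CL^2 ,
\]
where $C_1$ does not depend on $L$. We fix $\eta$ so that $C_0h\eta(1+NC_1)\le\frac14$. This fixes $L$, and \eqref{ineq} becomes
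\begin{equation}\label{const}
\frac{d\F}{dt}+\frac12\D_1\le C_2 .
\end{equation}
It remains to show that $\D_1$ is large whenever $\F$ is large.

\step{Step 3: The dissipation bounds $\Phi$ in $L^1$.}
Choosing $\ell=2ZL_0+\sqrt\D$ in \eqref{key} gives $\int_Sa\,dS\le C\sqrt{1+\D}$. Let $\omega$ be the harmonic extension of a smooth function on $\pa\Om$ which takes values in $[0,1]$, is supported in $S$, and is not identically zero. Let $\psi$ solve $-\Delta\psi=1$ with zero boundary values. By Hopf's lemma, $\psi\le C\omega$. Using \eqref{a} and Green's formula,
\[
\|\Phi_0\|_1\le\int_\Om\overline\Phi\,dx=\frac1\eps\int_\Om|\rho|\psi\,dx\le\frac C\eps\int_\Om|\rho|\omega\,dx=C\int_{\pa\Om}a\,\omega\,dS\le C\int_Sa\,dS .
\]
Thus
\begin{equation}\label{phi1}
\|\Phi\|_1\le C\sqrt{1+\D}.
\end{equation}

\step{Step 4: The dissipation bounds $\Phi$ in $L^\infty$.}
Let $\Lambda=\max_{\overline\Om}\Phi$, and suppose that $\Lambda\ge1+\max|W|$. For the species with $z_i>0$ define
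\[
v_i=\sqrt{c_i}\,e^{z_i(\Phi-\Lambda)/2}.
\]
The exponential factor is at most $1$, so \eqref{FG} gives $|\na v_i|\le\frac12|G_i|$. If $i\in I$, then $v_i\le\sqrt{\gamma_i}$ on $S_i$. If $i\notin I$, then $\|v_i\|_2^2\le b_i$. In both cases the Poincar\'e and Sobolev inequalities yield
\[
\|v_i\|_6^2\le C(1+\D).
\]
Now let $g=e^{2Z(\Phi-\Lambda)}$. Then $0<g\le1$, $\max g=1$, and $g\le e^{-2}$ on $\pa\Om$. Discarding the gradient term and the negative charges, we find
\[
-\Delta g=-4Z^2g|\na\Phi|^2+\frac{2Z}\eps g\rho\le C\sum_{z_i>0}v_i^2\,e^{(2Z-z_i)(\Phi-\Lambda)}\le C\sqrt g\sum_{z_i>0}v_i^2 .
\]
The inverse Dirichlet Laplacian maps $L^2$ into $L^\infty$. By the maximum principle and H\"older's inequality,
\[
1\le e^{-2}+C\|\sqrt g\|_6\sum_{z_i>0}\|v_i\|_6^2\le e^{-2}+C(1+\D)\,\|g\|_1^{1/6}.
\]
On the other hand, by \eqref{phi1},
\[
\|g\|_1\le\big|\{\Phi>\Lambda/2\}\big|+|\Om|e^{-Z\Lambda}\le\frac{C\sqrt{1+\D}}\Lambda .
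\]
Hence $\Lambda\le C(1+\D)^7$. The same argument applies to $-\Phi$ and the species with $z_i<0$, and so
\begin{equation}\label{phiinf}
\|\Phi\|_\infty\le C(1+\D)^7 .
\end{equation}

\step{Step 5: The absorbing set.}
We apply \eqref{FG} and the Poincar\'e inequality to $y_i=\sqrt{c_i}\,e^{z_i\Phi/2}$, using its boundary values if $i\in I$ and the mass $b_i$ otherwise. In view of \eqref{phiinf}, this bounds $\|y_i\|_{H^1}$, and then $\|c_i\|_2$, by $\exp(C(1+\D)^7)$. Since $\E\le C(1+\|U\|_\HH^2)$, we get
\[
\E\le\exp\big(C(1+\D_1)^7\big).
\]
By \eqref{equiv}, there is therefore a constant $R_0$ such that $\F>R_0$ implies $\D_1>2C_2+2$. By \eqref{const}, $d\F/dt\le-1$ at almost every time at which $\F>R_0$. Consequently
\begin{equation}\label{absorb}
\F(t)\le\max\{R_0,\ \F(0)-t\}\qquad\text{for all }t\ge0 .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{C}. Let the number of species, the valences, the diffusivities, the constants $\eps,\nu,K$ and the boundary data be otherwise arbitrary. There are constants $C_*,R_*$, independent of the initial data $U(0)\in X$, with the following properties.
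\begin{enumerate}
\item[(i)] For all $t>0$,
\[
\E(t)\le C_*(1+\E(0)),\qquad\int_0^t\D_1\,dt'\le C_*(1+\E(0)+t).
\]
The left hand side of \eqref{reg} is bounded for all $t\ge1$ by a constant depending on the initial data only through $\E(0)$.
\item[(ii)] For all $t\ge T_*=C_*(1+\E(0))$,
\[
\E(t)+\|u(t)\|_{H^1}+\|\na\Phi(t)\|_\infty+\sum_i\|c_i(t)\|_\infty\le R_* .
\]
\item[(iii)] The semigroup has a global attractor $\mathcal A\subset X$, that is, a compact invariant set which attracts bounded subsets of $X$ in the norm of $\HH$. The fractal dimension of $\mathcal A$ in $\HH$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (i) and (ii) follow from \eqref{equiv}, \eqref{const}, \eqref{absorb} and \eqref{reg}.

For (iii), let $\mathcal X=L^2(0,1;\HH)$ and $\mathcal Y=L^2(0,1;\VV)\cap H^1(0,1;\VV')$. The embedding $\mathcal Y\subset\mathcal X$ is compact by the Aubin-Lions lemma. For initial data in a bounded subset of $X$, the functions $U-(0,\gamma)$ are bounded in $\mathcal Y$, by \eqref{Y} and the equations. For two such solutions, \eqref{diff} below and Gronwall's inequality, averaged over the starting time, give
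\begin{equation}\label{end}
\|U(1)-U'(1)\|_\HH\le C\|U-U'\|_{\mathcal X},
\end{equation}
with $C$ depending on the bounded set. Hence the time one map is compact. By (ii) there is a bounded absorbing set, and the attractor exists by \cite[Chapter I, Theorem 1.1]{temam}.

For the dimension we use the following fact \cite[Lemma 1.3]{mp}. Suppose that $\mathcal Y$ is compactly embedded in $\mathcal X$, that $\mathcal C\subset\mathcal X$ is bounded, and that a map of $\mathcal C$ onto itself is Lipschitz from the norm of $\mathcal X$ to the norm of $\mathcal Y$. Then $\mathcal C$ has finite fractal dimension in $\mathcal X$.

Let $\mathcal C$ consist of the functions $U-(0,\gamma)$ on $[0,1]$ with $U(0)\in\mathcal A$. The shift by one unit of time maps $\mathcal C$ onto itself. The set $\mathcal A$ is bounded in $L^4$ by (ii). So \eqref{diff}, \eqref{dtdiff} and \eqref{end} give
\[
\|U(\cdot+1)-U'(\cdot+1)\|_{\mathcal Y}\le C\|U(1)-U'(1)\|_\HH\le C\|U-U'\|_{\mathcal X}.
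\]
Thus $\mathcal C$ has finite dimension. By \eqref{end}, $\mathcal A$ is a Lipschitz image of $\mathcal C$.
\end{proof}

\begin{rem}
Steps 1--5 use the dimension only through the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$. Therefore \eqref{const} and \eqref{absorb} also hold in three dimensions, for as long as a solution is regular.
\end{rem}

\section{Global stability near equilibrium}\label{s5}

In this section $h\le1$, all constants are uniform in $h$, and the windows are arbitrary unless stated otherwise. Let $(c^*,\Phi^*)$ be the Boltzmann state of Appendix A. Its relative energy is
\[
\E^*=\sum_i\int_\Om\Big(c_i\log\frac{c_i}{c_i^*}-c_i+c_i^*\Big)dx+\frac\eps2\|\na(\Phi-\Phi^*)\|_2^2+\frac1{2K}\|u\|_2^2 .
\]
We use individual cutoffs with $\eta=1$. Expanding $\E^*$ by means of \eqref{boltz} shows that $\E^*-\int_\Om\Theta\,dx$ differs from $\F$ by a constant which is the same for all $U\in X$. Also $|\Theta|\le Ch$, and $\frac12\E-C\le\E^*\le2\E+C$. The right hand side of \eqref{ineq} is at most $Ch(\D_1+1+\E)$. For small $h$ it follows that
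\begin{equation}\label{small}
\frac d{dt}\Big[\E^*-\int_\Om\Theta\,dx\Big]+\frac12\D_1\le Ch(1+\E).
\end{equation}

\step{Step 1: The dissipation bounds the relative energy.}
We claim that
\begin{equation}\label{eed}
\E^*\le C_R(\D_1+h^2)\qquad\text{whenever }\E\le R .
\end{equation}
We may assume that $\D\le1$. As in \cite{abdo}, we compare $c_i$ with a Boltzmann distribution in the actual potential, $\tilde c_i=\bar y_i^2e^{-z_i\Phi}$. Here $\bar y_i=e^{m_i/2}$ for $i\in I$. For $i\notin I$ the constant $\bar y_i>0$ is chosen so that $\tilde c_i$ has mass $b_i$.

By \eqref{FG} and \eqref{phiR}, $y_i=\sqrt{c_i}\,e^{z_i\Phi/2}$ satisfies $\|\na y_i\|_2\le C_R\sqrt\D$. For $i\in I$ we have $y_i=e^{(m_i+h_i)/2}$ on $S_i$. For $i\notin I$, $\bar y_i$ is the $L^2$ norm of $y_i$ with respect to the probability measure proportional to $e^{-z_i\Phi}dx$. In both cases the Poincar\'e inequality gives $\|y_i-\bar y_i\|_{H^1}\le C_R(\sqrt\D+h)$. Since $H^1\subset L^4$,
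\[
\|c_i-\tilde c_i\|_2\le C_R(\sqrt\D+h).
\]
The function $\log(\tilde c_i/c_i^*)+z_i(\Phi-\Phi^*)$ is constant. It is zero for $i\in I$, while $\tilde c_i-c_i^*$ has mean zero for $i\notin I$. Testing the Poisson equation for $\Phi-\Phi^*$ with $\Phi-\Phi^*$ therefore gives
\[
\eps\|\na(\Phi-\Phi^*)\|_2^2+\sum_i\int_\Om(\tilde c_i-c_i^*)\log\frac{\tilde c_i}{c_i^*}\,dx=\sum_iz_i\int_\Om(c_i-\tilde c_i)(\Phi-\Phi^*)\,dx .
\]
Both $\tilde c_i$ and $c_i^*$ are bounded by $C_R$, so the sum on the left controls $\|\tilde c_i-c_i^*\|_2^2$. Hence
\[
\|\na(\Phi-\Phi^*)\|_2^2+\sum_i\|c_i-c_i^*\|_2^2\le C_R(\D+h^2).
\]
The entropy density in $\E^*$ is at most $(c_i-c_i^*)^2/c_i^*$, and \eqref{eed} follows.

\step{Step 2: Solutions approach the Boltzmann state.}
Let $\E(0)\le R$. Choose $R'$, depending only on $R$, so that $\E^*\le\E^*(0)+1$ implies $\E<R'$. As long as $\E\le R'$, the inequalities \eqref{small} and \eqref{eed} give
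\begin{equation}\label{near}
\E^*(t)\le\E^*(0)e^{-\kappa_Rt}+C_Rh .
\end{equation}
If $C_Rh\le1$, then by continuity \eqref{near} and $\E<R'$ hold for all $t\ge0$. So \eqref{reg} holds for all $t\ge1$. The entropy density in $\E^*$ is at least $(\sqrt{c_i}-\sqrt{c_i^*})^2$. Interpolating with \eqref{reg}, we find
\begin{equation}\label{theta}
\theta(t):=\|u(t)\|_4+\sum_i\|c_i(t)-c_i^*\|_4\le C_R\big(e^{-\kappa_Rt}+h\big)^{1/4},\qquad t\ge1 .
\end{equation}

\step{Step 3: Contraction.}
Let $U,U'$ be two solutions, with corresponding quantities $\theta,\theta'$. Put
\[
v=u-u',\qquad r_i=c_i-c_i',\qquad\phi=\Phi-\Phi',\qquad\xi_i=\frac{r_i}{c_i^*}+z_i\phi\in V_i ,
\]
and define
\[
Q=\sum_i\int_\Om\frac{r_i^2}{c_i^*}\,dx+\eps\|\na\phi\|_2^2+\frac1K\|v\|_2^2 .
\]
The quantity $Q$ is comparable to $\|U-U'\|_\HH^2$. Let $B_i=r_i\na(\Phi-\Phi^*)+(c_i'-c_i^*)\na\phi$. Since $\na c_i^*=-z_ic_i^*\na\Phi^*$, we have
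\[
F_i-F_i'=c_i^*\na\xi_i+z_iB_i,\qquad\rho\na\Phi-\rho'\na\Phi'=\sum_i\big(c_i^*\na\xi_i+z_iB_i-\na r_i\big).
\]
Also $c_iu-c_i'u'=c_i^*v+r_iu+(c_i'-c_i^*)v$. We test the equation for $r_i$ with $\xi_i$, and the equation for $v$ with $v/K$. The terms $\int_\Om c_i^*v\cdot\na\xi_i\,dx$ cancel, and we are left with
\begin{multline}\label{Q}
\frac12\frac{dQ}{dt}+\sum_iD_i\int_\Om c_i^*|\na\xi_i|^2dx+\frac\nu K\|\na v\|_2^2=\sum_i\int_\Om\big(r_iu+(c_i'-c_i^*)v-D_iz_iB_i\big)\cdot\na\xi_i\,dx\\
-\sum_iz_i\int_\Om B_i\cdot v\,dx+\frac1K\int_\Om(v\cdot\na v)\cdot u\,dx .
\end{multline}

Let $P=\|\na v\|_2^2+\sum_i\|\na\xi_i\|_2^2$. For $i\in I$ the function $\xi_i$ vanishes on $S_i$, and for $i\notin I$ the function $r_i$ has mean zero. Thus
\[
\sum_i\int_\Om\frac{r_i^2}{c_i^*}\,dx+\eps\|\na\phi\|_2^2=\sum_i\int_\Om r_i\xi_i\,dx\le C\sum_i\|r_i\|_2\|\na\xi_i\|_2 ,
\]
and so $Q\le CP$. From $r_i=c_i^*(\xi_i-z_i\phi)$ we then get $\|r_i\|_{H^1}^2\le CP$. Elliptic regularity gives $\|\na\phi\|_4^2\le CP$ and $\|\na(\Phi-\Phi^*)\|_4\le C\theta$. The right hand side of \eqref{Q} is therefore at most $C(\theta+\theta')P$. It follows that there are $\theta_0,\lambda>0$, independent of the solutions, such that
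\begin{equation}\label{contr}
\frac{dQ}{dt}\le-2\lambda Q\qquad\text{whenever }\theta,\theta'\le\theta_0 .
\end{equation}

\begin{thm}\label{stab}
There is $\lambda>0$ such that the following statements hold.
\begin{enumerate}
\item[(i)] Assume \eqref{C}. There is $h_*>0$, independent of the initial data, such that for $h\le h_*$ the system has exactly one steady state $U_\infty\in X$. Every solution satisfies
\[
\|U(t)-U_\infty\|_\HH\le Ce^{-\lambda(t-T_*)}\qquad\text{for }t\ge T_*+1,
\]
with $T_*$ as in Theorem \ref{main}. In particular $\mathcal A=\{U_\infty\}$.
\item[(ii)] For arbitrary windows and every $R$ there is $h_R>0$ such that, for $h\le h_R$, all solutions with $\E(0)\le R$ converge to the same steady state $U_\infty$. Moreover $\|U(t)-U_\infty\|_\HH\le C_Re^{-\lambda t}$ for $t\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{theta}, there are $h_R$ and $T_R\ge1$ such that $\theta(t)\le\theta_0$ whenever $h\le h_R$, $t\ge T_R$ and $\E(0)\le R$. We apply \eqref{contr} to $U$ and $U(\cdot+\tau)$. This gives $\|U(t+\tau)-U(t)\|_\HH\le C_Re^{-\lambda t}$ for $t\ge1$, uniformly in $\tau\ge0$. So $U(t)$ converges in $X$, and the limit is steady because the semigroup is continuous. By \eqref{contr} again, the limit does not depend on the solution. This proves (ii).

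Under \eqref{C}, every solution satisfies $\E(T_*)\le R_*$, and $R_*$ is uniform for $h\le1$. Part (i) follows from (ii) with $R=R_*$.
\end{proof}

\section{Appendix A: Boltzmann states}

We need $\Phi^*$ with $\Phi^*=W$ on $\pa\Om$ and
\begin{equation}\label{boltz}
-\eps\Delta\Phi^*=\sum_iz_ic_i^*,\qquad c_i^*=e^{m_i-z_i\Phi^*}\ \ (i\in I),\qquad c_i^*=\frac{b_ie^{-z_i\Phi^*}}{\int_\Om e^{-z_i\Phi^*}dx}\ \ (i\notin I).
\end{equation}
As noted in \cite[Appendix A]{ci}, this is the Euler-Lagrange equation of
\[
\frac\eps2\|\na\Phi\|_2^2+\sum_{i\in I}\int_\Om e^{m_i-z_i\Phi}dx+\sum_{i\notin I}b_i\log\int_\Om e^{-z_i\Phi}dx
\]
on $\Phi_W+H_0^1(\Om)$. By Jensen's inequality the logarithms are at least $-C(1+\|\Phi\|_1)$, so the functional is coercive. By Trudinger's inequality, the maps $\Phi\mapsto e^{-z_i\Phi}$ take bounded sets of $H^1$ to bounded sets of every $L^p$, $p<\infty$. The functional is therefore differentiable and weakly lower semicontinuous, and it has a minimizer $\Phi^*$.

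Comparison with $\Phi_W$ gives $\|\Phi^*\|_{H^1}\le C$. Then $\|c_i^*\|_4\le C$, and $\|\Phi^*\|_{W^{2,4}}\le C$ by elliptic regularity. Consequently $C^{-1}\le c_i^*\le C$ and $\|\na c_i^*\|_\infty\le C$.

\section{Appendix B: Local existence}

We use Galerkin approximations for $U-(0,\gamma)$ in $\VV$. The estimate \eqref{l2} holds for them, since it does not use the sign of $c_i$. We have
\[
\|\na\Phi\|_4\le C(1+\|U\|_\HH),\qquad\Big|\int_\Om\rho\na\Phi\cdot u\,dx\Big|\le C\|\rho\|_2\|\na\Phi\|_4\|\na u\|_2 .
\]
Thus $Y_1=1+\|U-(0,\gamma)\|_\HH^2$ satisfies
\[
\frac{dY_1}{dt}+\kappa\|U-(0,\gamma)\|_\VV^2\le CY_1^3 .
\]
On a time interval depending only on $\|U(0)\|_\HH$, the approximations are bounded in $L^\infty(\HH)\cap L^2(H^1)\subset L^4(L^4)$. Their time derivatives are then bounded in $L^2(\VV')$. The Aubin-Lions lemma allows us to pass to the limit.

The function $w=\min\{c_i,0\}$ belongs to $V_i$. Testing \eqref{weak} with it gives
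\[
\frac d{dt}\|w\|_2^2\le C(1+\|\na\Phi\|_4^4)\|w\|_2^2,
\]
so the concentrations stay nonnegative. Testing with $1$ shows that the blocked masses are conserved.

Finally, let $U,U'$ be two solutions, and let $v,r_i,\phi$ be their differences as in Section \ref{s5}. The nonlinear terms in the equations for $r_i$ and $v$ involve only the products
\[
r_iu,\quad c_i'v,\quad r_i\na\Phi,\quad c_i'\na\phi,\quad v\otimes u,\quad u'\otimes v .
\]
Each is bounded in $L^2$ by $C\beta\|U-U'\|_4$, where $\beta=1+\|U\|_4+\|U'\|_4$. The Ladyzhenskaya and Young inequalities give
\begin{gather}
\frac d{dt}\|U-U'\|_\HH^2+\kappa\|U-U'\|_\VV^2\le C\beta^4\|U-U'\|_\HH^2,\label{diff}\\
\|\pa_t(U-U')\|_{\VV'}\le C\beta\,\|U-U'\|_\VV .\label{dtdiff}
\end{gather}
Since $\beta^4$ is integrable in time, solutions are unique, and they depend on the initial data in a locally Lipschitz way.

\section{Conclusion}

When the permeating species share a window, the two dimensional NPNS system is dissipative for any number of species and any applied voltage. Its long time dynamics is finite dimensional, and it reduces to one steady state when the forcing is weak.

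We have not removed \eqref{C} for strong forcing. If a window of one permeating species is closed to another, a charged layer may form on it, and the collective cutoff no longer satisfies \eqref{trace}. Whether \eqref{subexp} can be replaced by a uniform bound for all windows is left open, as is global regularity for general species in three dimensions.

\end{document}
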